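\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\Fa}{{\mathfrak{a}}}
\newcommand{\Fg}{{\mathfrak{g}}}
\newcommand{\Fk}{{\mathfrak{k}}}
\newcommand{\Fl}{{\mathfrak{l}}}
\newcommand{\Fq}{{\mathfrak{q}}}
\newcommand{\Fs}{{\mathfrak{s}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\Fsl}{{\mathfrak{sl}}}
\newcommand{\pt}{{\mathsf{p}}}
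\newcommand{\vac}{{|0\rangle}}
\newcommand{\NS}{{\mathrm{NS}}}
\newcommand{\tot}{{\mathrm{tot}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Lefschetz operators and Hilbert schemes]
{Lefschetz operators, Hilbert schemes, and Looijenga--Lunts--Verbitsky algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a projective surface with $b_1=0$ which is not a $K3$ surface. We determine the Looijenga--Lunts--Verbitsky algebra of every Hilbert scheme $S^{[n]}$ when $b_2(S)\geq 2$, and its N\'eron--Severi Lie algebra when $S$ has Picard number at least $2$. With no restriction on $b_2(S)$, we show that the Lefschetz dual of a general divisor on $S^{[n]}$, $n \geq 3$, has degree at least $n+1$ in the Nakajima operators. For $S=\BP^2$ this confirms a prediction of Oberdieck.
\end{abstract}
\baselineskip=14.5pt
\maketitle

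\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Lefschetz operators}
Let $X$ be a nonsingular complex projective variety. Let $h$ be the operator which acts on $H^i(X,\BQ)$ by the scalar $i-\dim X$, and let $e_a$ be the cup product with a class $a\in H^2(X,\BQ)$. The class $a$ is called \emph{Lefschetz} if there is an operator $f_a$ of degree $-2$ satisfying
\[
[e_a,f_a]=h.
\]
Such an operator is unique, and it is called the \emph{Lefschetz dual} of $e_a$. The Lefschetz classes form a Zariski open set which contains the ample classes, and $f_a$ is a regular function of $a$ on this set.

Following Looijenga--Lunts \cite{LL}, we consider the Lie algebras
\[
\Fg_{\NS}(X)\subset \Fg_{\tot}(X)\subset \End H^\ast(X,\BQ).
\]
The \emph{total Lie algebra} $\Fg_{\tot}(X)$, also known as the Looijenga--Lunts--Verbitsky algebra, is generated by $e_a$ and $f_a$ for all Lefschetz classes $a$. The \emph{N\'eron--Severi Lie algebra} $\Fg_\NS(X)$ is generated by those with $a\in \NS(X)_\BQ$. Both are semisimple \cite[Section 1]{LL}. If $X$ has even dimension and no odd cohomology, they consist of skew operators for the symmetric form
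\begin{equation}\label{form}
(x,x')=(-1)^d\int_X x\cup x',\qquad x\in H^{2d}(X,\BQ).
\end{equation}

\subsection{Hilbert schemes of points}
Let $S$ be a nonsingular irreducible projective surface with $b_1(S)=0$, and let $S^{[n]}$ be its Hilbert scheme of $n\geq 2$ points. When $S$ is a $K3$ surface of Picard number $\rho$, the variety $S^{[n]}$ is hyper-K\"ahler, and the theorem of Verbitsky \cite{V} and Looijenga--Lunts \cite{LL} gives
\[
\Fg_\tot(S^{[n]})\otimes\BC\cong \so(25),\qquad \Fg_\NS(S^{[n]})\otimes \BC\cong\so(\rho+3).
\]
These algebras do not depend on $n$. For other surfaces the total Lie algebra turns out to be as large as possible, with one family of exceptions.

\begin{thm}\label{thm_tot}
Assume that $S$ is not a $K3$ surface, that $b_2(S)\geq 2$, and that $n\geq 2$.
\begin{enumerate}
\item[(i)] If $b_2(S)\geq 3$ or $n$ is odd, then
\[
\Fg_\tot(S^{[n]})=\so\big(H^\ast(S^{[n]},\BQ)\big).
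\]
\item[(ii)] If $b_2(S)=2$ and $n$ is even, then there is a class $\xi\in H^{2n}(S^{[n]},\BQ)$ with $(\xi,\xi)\neq 0$ such that
\[
\Fg_\tot(S^{[n]})=\so(\xi^\perp).
\]
\end{enumerate}
\end{thm}

The class $\xi$ is written down in Section 2.5. Since Lefschetz duals are unique, they preserve any decomposition of the cohomology into graded subspaces stable under all $e_a$. This gives the following consequence.

\begin{cor}
In case (i) of Theorem \ref{thm_tot}, the cohomology $H^\ast(S^{[n]},\BQ)$ is indecomposable as a graded module over $\Sym^\bullet H^2(S^{[n]},\BQ)$.
\end{cor}

\subsection{The N\'eron--Severi Lie algebra}
If $p_g(S)=0$, the two Lie algebras of $S^{[n]}$ coincide. If $p_g(S)>0$, the N\'eron--Severi Lie algebra has $n$ simple factors. To describe them, let $\rho$ be the Picard number of $S$, and define
\[
\sum_{m\geq 0}d_mq^m=\prod_{k\geq 1}\frac{1}{(1-q^k)^{\rho+3}},\qquad
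\epsilon_m=\begin{cases}1,& m \text{ even};\\ 0,& m\text{ odd}.\end{cases}
\]

\begin{thm}\label{thm_NS}
Assume that $S$ is not a $K3$ surface, that $p_g(S)>0$, and that $\rho\geq 2$. For $n\geq 2$ we have
\[
\Fg_\NS(S^{[n]})\otimes\BC\cong \so(d_n-d_{n-1}-\epsilon_n)\times\prod_{m=1}^{n-1}\so(d_m-\epsilon_m).
\]
The cohomology $H^\ast(S^{[n]},\BC)$ is a direct sum of trivial representations and of standard representations of these factors.
\end{thm}

The multiplicity spaces are the spaces of primary vectors for the Virasoro algebra attached to the transcendental lattice of $S$; see Section 2.3.

\subsection{Lefschetz duals and Nakajima operators}
By Lehn \cite{L}, each operator $e_a$ on $S^{[n]}$ is a polynomial of degree at most $3$ in the Nakajima operators. Oberdieck \cite{O} proved that for a $K3$ surface the same holds for $f_a$, with a normalizing factor depending on $n$. On the basis of computer calculations, he predicted that for $\BP^2$ the Lefschetz duals involve terms of arbitrarily high degree \cite[Remark 3.2]{O}. We prove that this happens for every surface with $b_1=0$ other than $K3$ surfaces.

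\begin{thm}\label{thm_dual}
Assume that $S$ is not a $K3$ surface and that $n\geq 3$. For all $a$ in a nonempty Zariski open subset of $\NS(S^{[n]})_\BQ$, the operator $f_a$ on $H^\ast(S^{[n]},\BQ)$ is not a linear combination of products of at most $n$ Nakajima operators.
\end{thm}

Here the coefficients of the linear combination may depend on both $a$ and $n$. Theorem \ref{thm_dual} has no hypothesis on $b_2(S)$ or $\rho$. We do not determine the Lie algebra $\Fg_\tot(S^{[n]})$ itself when $b_2(S)=1$, that is, for $\BP^2$ and the fake projective planes, nor $\Fg_\NS(S^{[n]})$ when $\rho=1$. The reason is explained in Remark \ref{rmk_rank1}.

\subsection{Relation to other work}
Full orthogonal and symplectic Lie algebras were found for flag varieties in \cite{LL}, and for many Schubert varieties by Patimo \cite{P}.

The closest earlier work is \cite{O}. There the Lie algebra of the surface is shown to act on the cohomology of $S^{[n]}$ for any $S$, and a commutator equivalent to that of Lemma \ref{lem_anomaly} is computed for $K3$ surfaces, with the role of the Euler number $24$ made explicit. After rescaling the Nakajima operators, Lehn's cubic operator becomes a Lorentz generator of the light-cone string, and Lemma \ref{lem_anomaly} is the Lorentz anomaly of Goddard--Goldstone--Rebbi--Thorn \cite{GGRT}. We include a proof in our conventions. The use of a Virasoro algebra for the transcendental part of the cohomology is due to Maulik--Negu\c{t} \cite{MN}. The invariant classes of Section 2.5 are modeled on the boundary states of Ishibashi \cite{I}.

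\subsection{Conventions}
From now on cohomology has complex coefficients and Lie algebras are complexified. We write $H=H^\ast(S,\BC)$, and we denote by $1,\pt,K\in H$ the unit, the point class, and the canonical class. The number $\chi=\dim H$ is the topological Euler number of $S$. If $K=0$ in $H$ and $\chi=24$, then $p_g(S)=1$ by Noether's formula, so the canonical bundle is trivial. Hence
\begin{equation}\label{notK3}
S \text{ is not a } K3 \text{ surface}\quad\Longrightarrow\quad K\neq 0\ \text{ or }\ \chi\neq 24.
\end{equation}
For a vector space $V$ with a nondegenerate symmetric form, we identify $\wedge^2V$ with $\so(V)$ by
\[
(u\wedge v)(w)=(v,w)u-(u,w)v.
\]

\section{Divisors and Nakajima operators}

\subsection{The Fock space}
We set $\CF_n=H^\ast(S^{[n]},\BC)$ and $\CF=\bigoplus_{n\geq 0}\CF_n$, with vacuum vector $\vac\in \CF_0$. We use the Nakajima operators $\Fq_k(\gamma)$ of \cite{N,G} in the conventions of \cite{L,O}. For $\gamma\in H^{2d}(S,\BC)$, the operator $\Fq_k(\gamma)$ sends $\CF_n$ to $\CF_{n+k}$ and has cohomological degree $2(k+d-1)$. Its adjoint for the Poincar\'e pairing is $(-1)^k\Fq_{-k}(\gamma)$, and
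\[
[\Fq_k(\gamma),\Fq_l(\gamma')]=k\,\delta_{k+l,0}\int_S\gamma\gamma'.
\]

We define $\Fa_0=0$ and
\[
\Fa_k(\gamma)=(-k)^{d-1}\Fq_{-k}(\gamma),\qquad k\neq 0,\quad \gamma\in H^{2d}(S,\BC).
\]
In terms of the forms (\ref{form}) on $H$ and on $\CF$, the properties above say that
\begin{equation}\label{heis}
[\Fa_k(u),\Fa_l(v)]=k\,\delta_{k+l,0}\,(u,v),
\end{equation}
and that $\Fa_{-k}(u)$ is adjoint to $\Fa_k(u)$. By \cite{N,G}, the space $\CF$ is the polynomial ring in the variables $\Fa_{-k}(u)$, where $k>0$ and $u$ runs through a basis of $H$. We call $k$ the \emph{mode} of such a variable, and we call the degree of a monomial its \emph{length}. For $k>0$ the operators $\Fa_k(u)$ are partial derivatives.

For $X\in\so(H)$ and $k>0$, let $J_k(X)$ be the derivation of $\CF$ which acts by $X$ on the variables of mode $k$ and kills the others. Explicitly,
\[
J_k(u\wedge v)=\frac1k\big(\Fa_{-k}(u)\Fa_k(v)-\Fa_{-k}(v)\Fa_k(u)\big).
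\]
The $J_k$ are commuting representations of $\so(H)$. We put
\[
J(X)=\sum_{k>0}J_k(X),\qquad Q(X)=\sum_{k>0}\frac{k-1}{2}J_k(X).
\]
Then $[J(X),\Fa_k(u)]=\Fa_k(Xu)$ for all $k\in \BZ$.

Let $\{u_s\}$ be an orthonormal basis of $H$. The operators
\[
L_m=\frac12\sum_{i+j=m}\sum_s :\Fa_i(u_s)\Fa_j(u_s):
\]
satisfy the Virasoro relations
\begin{equation}\label{vir}
\begin{gathered}
{[L_m,\Fa_k(u)]}=-k\,\Fa_{m+k}(u),\\
[L_m,L_k]=(m-k)L_{m+k}+\frac{\chi}{12}(m^3-m)\delta_{m+k,0},
\end{gathered}
\end{equation}
and $L_0$ acts on $\CF_n$ by $n$; see \cite{KR}. As usual, normal ordering moves the derivatives to the right. For $v\in H$ we define
\begin{equation}\label{defC}
C(v)=\sum_{k>0}\frac1k\big(\Fa_{-k}(v)L_k-L_{-k}\Fa_k(v)\big).
\end{equation}
The operators $J_k(X)$ and $C(v)$ are skew and preserve each $\CF_n$, and
\begin{equation}\label{equiv}
[J(X),C(v)]=C(Xv).
\end{equation}
We have $C(v)=C^+(v)+C^-(v)$, where $C^\pm(v)$ changes the length by $\pm1$. The operator $C^+(v)$ is the derivation determined by
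\begin{equation}\label{Cplus}
C^+(v)\,\Fa_{-k}(w)\vac=\sum_{\substack{i+j=k\\ i,j>0}}\frac ki\,\Fa_{-i}(v)\Fa_{-j}(w)\vac-(v,w)L_{-k}\vac.
\end{equation}

\subsection{Multiplication by divisors}
Let $\delta=c_1(\CO_S^{[n]})$. For $n\geq 2$ we have
\[
H^2(S^{[n]},\BQ)=H^2(S,\BQ)\oplus\BQ\delta,\qquad \NS(S^{[n]})_\BQ=\NS(S)_\BQ\oplus\BQ\delta.
\]
Lehn's formulas \cite[Section 3]{L}, see also \cite[Section 3]{O}, state that $[e_\alpha,\Fq_k(\gamma)]=k\,\Fq_k(\alpha\gamma)$ for $\alpha\in H^2(S,\BC)$, and that
\begin{equation}\label{lehn}
e_\delta=-\frac16\sum_{i+j+k=0}:\Fq_i\Fq_j\Fq_k(\Delta_{123}):-\sum_{k>0}\frac{k-1}{2}\,\Fq_k\Fq_{-k}(\Delta_\ast K).
\end{equation}
Here $\Delta:S\to S^2$ is the diagonal and $\Delta_{123}$ is the class of the small diagonal in $S^3$.

\begin{prop}\label{prop_div}
For $\alpha\in H^2(S,\BC)$ we have
\[
h=J(2\,\pt\wedge 1),\qquad e_\alpha=J(\alpha\wedge\pt),\qquad e_\delta=C(\pt)+Q(K\wedge\pt).
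\]
If $\int_S\alpha^2\neq0$, then $\alpha$ is Lefschetz on $S^{[n]}$ and $f_\alpha=2J(\alpha\wedge1)/\int_S\alpha^2$.
\end{prop}

\begin{proof}
On $H$, the grading operator is $2\,\pt\wedge1$, the cup product with $\alpha$ is $\alpha\wedge \pt$, and its Lefschetz dual is $2\,\alpha\wedge1/\int_S\alpha^2$. The formulas for $h$ and $e_\alpha$ follow by comparing commutators with the $\Fa_{-k}(\gamma)$. Since $J$ is a representation, we get the formula for $f_\alpha$. In the same way, the second term of (\ref{lehn}), with its sign, equals $Q(K\wedge \pt)$.

Let $\Delta'$ be the K\"unneth component of the diagonal in $H^2(S,\BC)^{\otimes 2}$. The class $\Delta_{123}$ is the sum of the three cyclic permutations of $\Delta'\otimes\pt+1\otimes\pt\otimes\pt$. So the first term of (\ref{lehn}) equals
\[
-\frac12\sum_{i+j+k=0}:\Big(\frac1k\,\Fa_{-i}\Fa_{-j}(\Delta')+\frac{i}{jk}\,\Fa_{-i}(1)\Fa_{-j}(\pt)\Big)\Fa_{-k}(\pt):,
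\]
where all indices are nonzero. We have $\frac{i}{jk}=-\frac1j-\frac1k$, and by the symmetry in $j$ and $k$ we may replace this coefficient by $-\frac2k$. Since
\[
\sum_su_s\otimes u_s=1\otimes\pt+\pt\otimes1-\Delta',
\]
the result is $\sum_{k\neq0}\frac1k:L_k\,\Fa_{-k}(\pt):\;=C(\pt)$.
\end{proof}

\subsection{A commutator}
We set $\theta=(24-\chi)/12$.

\begin{lemma}\label{lem_anomaly}
For $u,v\in H$, we have on $\CF_n$
\[
[C(u),C(v)]=\sum_{k=1}^n\big(2-2n+\theta(k^2-1)\big)J_k(u\wedge v).
\]
\end{lemma}

\begin{proof}
Both sides are bilinear and alternating, so we may assume that $u,v$ are orthonormal. The operators $A_i=\Fa_i(u)$ then commute with the operators $B_j=\Fa_j(v)$. We work on $\CF_0\oplus\dots\oplus\CF_n$, where the sum (\ref{defC}) may be truncated to $k\leq n$.

By (\ref{vir}), the commutator is a finite linear combination of products $A_{-i}B_i$, and of products of $A_{-i}$, $B_{-j}$, $L_{i+j}$ in some order. Reordering a triple product only adds terms of the first kind, so we put its factors in order of increasing index. It then acts as zero if one of the indices has absolute value greater than $n$. For the remaining triple products with $i+j\neq0$, the coefficient is
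\[
\frac{i-j}{ij}+\frac1i-\frac1j=0,
\]
where the three terms come from the brackets $[L,L]$, $[L,B]$, and $[A,L]$. For $i+j=0$ only the first term is present, and it equals $-2/i$. After moving $L_0$ to the left and antisymmetrizing in $u$ and $v$, we obtain
\[
[C(u),C(v)]=\sum_{k=1}^n(c_k-2L_0)J_k(u\wedge v)
\]
with constants $c_k$.

To find $c_k$, we apply both sides to $B_{-k}\vac$ and pair with $A_{-k}\vac$. The right-hand side gives $k(c_k-2k)$. From (\ref{heis}), (\ref{vir}), and (\ref{Cplus}) we get
\begin{align*}
\big(C(v)A_{-k}\vac,\,C(u)B_{-k}\vac\big)&=k^2(k-1),\\
\big(C(u)A_{-k}\vac,\,C(v)B_{-k}\vac\big)&=-k^2(k-1)+\frac{\chi}{12}(k^3-k).
\end{align*}
As $C(u)$ and $C(v)$ are skew, the left-hand side gives the first number minus the second. Hence $c_k=2k^2-\frac{\chi}{12}(k^2-1)=2+\theta(k^2-1)$.
\end{proof}

\section{The Lie algebras of Hilbert schemes}

\subsection{Overview}
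We prove Theorems \ref{thm_tot} and \ref{thm_NS} together. Fix $n\geq 2$, and assume that $S$ is not a $K3$ surface. Let $N$ be either $H^2(S,\BC)$ or $\NS(S)_\BC$, and let $\Fg\subset\End\CF_n$ be the corresponding Lie algebra. We write
\[
U=\BC1\oplus N\oplus\BC\pt,\qquad T=U^\perp\subset H,\qquad r=\dim U,\qquad c=\dim T.
\]
Our hypothesis is that $r\geq4$. If $T$ is nonzero, it contains $H^{2,0}\oplus H^{0,2}\neq 0$, so either $c=0$ or $c\geq2$. We choose the orthonormal basis of $H$ so that $u_1,\dots,u_r$ span $U$. The proof has five steps.
\begin{enumerate}
\item[1.] We show that $\Fg$ contains each $J_k(\so(U))$ separately. This breaks $C(v)$ into pieces, all of which lie in $\Fg$.
\item[2.] We decompose $\CF_n$ into $\Fg$-modules $V_\mu$ using the Virasoro algebra of $T$.
\item[3.] In each $V_\mu$ with $\mu<n$ we find a copy of $U$ which generates a submodule of codimension at most $1$.
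\item[4.] We decide when the codimension is $1$.
\item[5.] We show that $\Fg$ acts on this submodule through its full orthogonal Lie algebra.
\end{enumerate}

\subsection{Step 1: separating the modes}
We first name the pieces of $C(v)$. Let $L^T_m$ be the Virasoro operators formed with an orthonormal basis of $T$. They have central charge $c$, and they commute with $\Fa_k(u)$ for $u\in U$. We define
\[
\Omega_i=\frac12\sum_{s=1}^r\Fa_i(u_s)^2,\qquad \widetilde L_k=L^T_k+\Big(1-\frac4r\Big)\Omega_{k/2},
\]
where $\Omega_{k/2}=0$ for odd $k$. For $v\in U$ and $k>0$, we put
\[
D_k(v)=\frac1k\big(\Fa_{-k}(v)\widetilde L_k-\widetilde L_{-k}\Fa_k(v)\big).
\]
For $0<i<j$ let $W_{ij}=U\otimes U$, and let $W_{ii}\subset \Sym^2U$ be the space of traceless tensors. For $\tau\in W_{ij}$ and $w\in U$, we put
\[
B_{ij}(\tau\otimes w)=\Fa_{-i}\Fa_{-j}(\tau)\,\Fa_{i+j}(w)-\Fa_{-i-j}(w)\,\Fa_i\Fa_j(\tau).
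\]

\begin{lemma}\label{lem_pieces}
For $0\neq v\in U$, there are nonzero tensors $t_{ij}(v)\in W_{ij}\otimes U$ such that
\[
C(v)=\sum_{0<i\leq j}B_{ij}(t_{ij}(v))+\sum_{k>0}D_k(v).
\]
\end{lemma}

\begin{proof}
The terms involving $T$ agree on both sides. Since all operators are skew, it remains to compare the terms of $C^+(v)$ which involve only $U$. For $i<j$, the terms in the modes $i,j,i+j$ give
\[
t_{ij}(v)=\sum_{s=1}^r\Big(\frac1i\,v\otimes u_s\otimes u_s+\frac1j\,u_s\otimes v\otimes u_s-\frac1{i+j}\,u_s\otimes u_s\otimes v\Big)\neq0.
\]
The terms in the modes $i,i,2i$ are
\[
\frac1i\sum_{s=1}^r\Fa_{-i}(v)\Fa_{-i}(u_s)\Fa_{2i}(u_s)-\frac1{2i}\Omega_{-i}\Fa_{2i}(v).
\]
The traceless parts of the products $v\,u_s\in\Sym^2U$ give $t_{ii}(v)\neq0$. Their trace parts contribute $\frac{2}{ri}\Omega_{-i}\Fa_{2i}(v)$. Together with the last term this is $-\frac1{2i}(1-\frac4r)\Omega_{-i}\Fa_{2i}(v)$, as in $D_{2i}(v)$.
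\end{proof}

\begin{prop}\label{prop_modes}
The Lie algebra $\Fg$ contains the operators
\[
J_k(X),\qquad B_{ij}(\tau\otimes w),\qquad D_k(w)
\]
for all $X\in\so(U)$, $\tau\in W_{ij}$, and $w\in U$.
\end{prop}

\begin{proof}
Since Lefschetz classes span $N\oplus\BC\delta$, we have $e_\delta\in\Fg$. The elements $\alpha\wedge\pt$ and $\alpha\wedge1$ with $\alpha\in N$ generate $\so(U)$, so $J(\so(U))\subset\Fg$ by Proposition \ref{prop_div}.

Consider the $\so(U)$-equivariant map
\[
U\oplus\so(U)\to\End\CF_n,\qquad (v,X)\mapsto C(v)+Q(X).
\]
The preimage of $\Fg$ is a submodule containing $(\pt,K\wedge\pt)$. As $r\geq4$, the module $U$ is irreducible and does not occur in $\so(U)$. Hence $\Fg$ contains $C(U)$, and it contains $Q(X)$ for all $X$ in the ideal generated by $K\wedge\pt$.

We claim that there are a nonzero ideal $\Fs\subset\so(U)$ and distinct numbers $\lambda_1,\dots,\lambda_n$ with
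\[
\sum_{k=1}^n\lambda_kJ_k(X)\in\Fg,\qquad X\in\Fs.
\]
If $\chi\neq24$, this holds with $\Fs=\so(U)$ by Lemma \ref{lem_anomaly}. If $\chi=24$, then $K\neq0$ by (\ref{notK3}), and we use $Q$. Since $[\Fs,\Fs]=\Fs$, iterated brackets show that $\sum_k\lambda_k^lJ_k(X)\in\Fg$ for all $l\geq 1$. This also holds for $l=0$. By interpolation, we obtain $J_k(\Fs)\subset\Fg$ for every $k$.

Next we consider the map
\[
\CW=\bigoplus_{\substack{0<i\leq j\\ i+j\leq n}}(W_{ij}\otimes U)\ \oplus\ \bigoplus_{k=1}^nU\ \longrightarrow\ \End\CF_n
\]
given by the $B_{ij}$ and the $D_k$. It is equivariant for $\so(U)^{\oplus n}$, where the $k$-th summand acts on the tensor factors of mode $k$ in $\CW$, and by brackets with $J_k$ on $\End\CF_n$. The preimage $\CW'$ of $\Fg$ is stable under $\Fs^{\oplus n}$. By Lemma \ref{lem_pieces}, for each $v\neq 0$ it contains the vector with components $t_{ij}(v)$ and $v,\dots,v$.

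Suppose that $\Fs\neq\so(U)$. Then $r=4$ and $\chi=24$, so $c=20$ and $\widetilde L_k=L_k^T$. The ideal $\Fs$ has no invariants in $U$ or in $W_{ii}$, because these $\so(U)$-modules are irreducible and faithful. Thus the $k$-th copy of $U$ in $\CW$ is the space of invariants of all the summands of $\Fs^{\oplus n}$ other than the $k$-th one. Projecting to it, we get $D_k(v)\in\Fg$. For orthogonal $u,v\in U$, we have
\[
[D_k(u),D_k(v)]=-R_kJ_k(u\wedge v),\qquad R_k=2L_0^T+\frac{c}{12}(k^2-1).
\]
Taking brackets again gives $R_k^lJ_k(\so(U))\subset\Fg$ for all $l\geq1$. For $k\geq2$ the operator $R_k$ is invertible on $\CF_n$, so the identity is a linear combination of its positive powers. Therefore $J_k(\so(U))\subset\Fg$ for $k\geq2$, and the same holds for $J_1=J-\sum_{k\geq2}J_k$.

So in all cases $\Fg$ contains every $J_k(\so(U))$, and $\CW'$ is stable under $\so(U)^{\oplus n}$. The displayed summands of $\CW$ are irreducible and pairwise nonisomorphic for this algebra, and $\CW'$ contains a vector with nonzero component in each of them. Hence $\CW'=\CW$.
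\end{proof}

\begin{rmk}\label{rmk_rank1}
When $r=3$, the modules $U$ and $\so(U)$ are isomorphic. The argument above then fails to separate the two terms $C(\pt)$ and $Q(K\wedge\pt)$ of $e_\delta$.
\end{rmk}

\subsection{Step 2: the Virasoro decomposition}
We write $\CF=\CF^U\otimes\CF^T$, where the two factors are the polynomial rings in the variables coming from $U$ and from $T$. Let $L(c,\mu)$ be the irreducible Virasoro module of central charge $c$, generated by a highest weight vector $v_\mu$ of weight $\mu$. We denote by $L(c,\mu)_j$ its subspace of weight $\mu+j$. The module carries a nondegenerate symmetric form for which $L^T_{-k}$ is adjoint to $L^T_k$.

We recall the following facts for $c\geq2$; see \cite{KR,FF}.
\begin{enumerate}
\item[(a)] The module $\CF^T$ is unitarizable, and so it is a direct sum of modules $L(c,\mu)$ with $\mu\in\BZ_{\geq0}$.
\item[(b)] For $\mu>0$, the module $L(c,\mu)$ is the Verma module.
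\item[(c)] The module $L(c,0)$ is the quotient of the Verma module by the submodule generated by the singular vector $L^T_{-1}v_0$.
\end{enumerate}
Thus $\CF^T=\bigoplus_\mu P_\mu\otimes L(c,\mu)$, where $P_\mu$ is the space of primary vectors of weight $\mu$. Comparing characters gives
\[
\sum_{\mu\geq0}(\dim P_\mu)\,q^\mu=q+\prod_{k\geq1}\frac1{(1-q^k)^{c-1}},
\]
so every $P_\mu$ is nonzero. When $c=0$, we have $\CF^T=L(0,0)=\BC$, and only $\mu=0$ occurs.

We obtain
\begin{equation}\label{decomp}
\CF_n=\bigoplus_{\mu}P_\mu\otimes V_\mu,\qquad V_\mu=\bigoplus_{j=0}^{n-\mu}\CF^U_{n-\mu-j}\otimes L(c,\mu)_j.
\end{equation}
By Proposition \ref{prop_div}, the operators $h$ and $e_a$, for $a\in N\oplus\BC\delta$, involve $T$ only through the $L^T_k$. So they act on the factors $V_\mu$, where they are skew for the product form. By uniqueness of Lefschetz duals, the same is true for the $f_a$. This gives an injective homomorphism
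\begin{equation}\label{embed}
\Fg\longrightarrow\prod_\mu\so(V_\mu).
\end{equation}
For $c\geq2$, we have $r=\rho+2$, and (b) and (c) yield
\begin{equation}\label{dims}
\dim V_0=d_n-d_{n-1},\qquad \dim V_\mu=d_{n-\mu}\quad(1\leq\mu\leq n).
\end{equation}
In particular $V_n$ is a trivial module of dimension $1$.

\subsection{Step 3: generation from the top mode}
We fix $\mu<n$ occurring in (\ref{decomp}), and set $m=n-\mu$. Let
\[
U_\mu=\Fa_{-m}(U)\vac\otimes v_\mu\subset V_\mu,
\]
and let $V'_\mu\subset V_\mu$ be the $\Fg$-submodule generated by $U_\mu$.

\begin{prop}\label{prop_cyclic}
The codimension of $V'_\mu$ in $V_\mu$ is at most $1$. It is $0$ if $m$ is odd, or if $c=0$ and $r\neq4$.
\end{prop}

\begin{proof}
We grade $V_\mu$ by giving degree $\ell+2j$ to $g\otimes\eta$, where $g\in\CF^U$ has length $\ell$ and $\eta\in L(c,\mu)_j$. Let $\Gamma$ be the span of the top degree components of the vectors of $V'_\mu$. Then $\dim \Gamma=\dim V'_\mu$, and $U_\mu\subset\Gamma$. The operator $B_{ij}(\tau\otimes w)$ raises the degree by at most $1$, and $D_k(w)$ raises it by at most $2k-1$. Their components of these degrees preserve $\Gamma$ by Proposition \ref{prop_modes}. So $\Gamma$ is stable under
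\begin{equation}\label{leading}
\Fa_{-i}\Fa_{-j}(\tau)\,\Fa_{i+j}(w)\quad(\tau\in W_{ij}),\qquad\qquad L^T_{-k}\,\Fa_k(w).
\end{equation}

Let $Z=\CF^U_m$ if $m$ is odd. If $m$ is even, let $Z\subset\CF^U_m$ be the hyperplane of polynomials whose quadratic part in the variables of mode $m/2$ is traceless. It is complementary to $\Omega_{-m/2}\vac$. For $1\leq k\leq m$, the derivative
\begin{equation}\label{surj}
\Fa_k(u_1):Z\to\CF^U_{m-k}
\end{equation}
is surjective. Indeed, any polynomial has an antiderivative. When $k=m/2$, we can move the antiderivative into $Z$ by adding a multiple of $\Fa_{-k}(u_2)^2\vac$.

We show that $Z\otimes v_\mu\subset \Gamma$ by induction on the length $\ell$. The case $\ell=1$ is clear. For $\ell\geq2$, the part of $Z$ of length $\ell$ is spanned by products $\Fa_{-i}\Fa_{-j}(\tau)\,g$ with $\tau\in W_{ij}$. This is evident for $\ell=2$, and for any monomial in the variables $\Fa_{-k}(u_s)$ which contains two different variables. The powers of a single variable with $\ell\geq3$ are covered by the identity
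\[
u_s^3=(u_s^2-u_t^2)u_s+(u_su_t)u_t,\qquad t\neq s.
\]
By (\ref{surj}) we have $g=\Fa_{i+j}(u_1)\tilde g$ with $\tilde g\in Z$ of length $\ell-1$. Applying the first operator of (\ref{leading}) to $\tilde g\otimes v_\mu$ completes the induction.

For $j\geq1$, the space $L(c,\mu)_j$ is spanned by the vectors $L^T_{-k}\eta$ with $k\geq1$ and $\eta\in L(c,\mu)_{j-k}$. We have
\[
g\otimes L^T_{-k}\eta=L^T_{-k}\,\Fa_k(u_1)\,(\tilde g\otimes\eta)
\]
for an antiderivative $\tilde g$ of $g$, which we choose in $Z$ when $k=j$. By induction on $j$, the space $\Gamma$ contains $\CF^U_{m-j}\otimes L(c,\mu)_j$ for all $j\geq1$. This proves the bound on the codimension, and it settles the case of odd $m$.

Finally, assume that $c=0$ and that $m=n$ is even. Then
\[
D_n(u_1)\,\Fa_{-n}(u_1)\vac=-\Big(1-\frac4r\Big)\Omega_{-n/2}\vac.
\]
If $r\neq4$, the missing vector lies in $\Gamma$ as well.
\end{proof}

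\subsection{Step 4: invariant classes}
In the remaining cases there is an invariant vector.

\begin{prop}\label{prop_inv}
Assume that $m$ is even, and that $c\geq2$ or $r=4$. Then $V_\mu$ contains a nonzero vector $\xi$ killed by $\Fg$.
\end{prop}

\begin{proof}
We put $\gamma_k=(r-4)k/4$ for even $k\in\BZ$, and $\gamma_k=0$ for odd $k$. We first construct a linear form $\lambda$ on $L(c,\mu)$ with
\begin{equation}\label{lambda}
\lambda(v_\mu)=1,\qquad \lambda\circ(L^T_k-L^T_{-k})=\gamma_k\lambda\quad(k>0).
\end{equation}
This is trivial if $c=0$ and $r=4$, so let $c\geq2$. The elements $M_k=L^T_k-L^T_{-k}$ span a subalgebra $\Fk$ of the Virasoro algebra, with
\[
[M_k,M_l]=(k-l)M_{k+l}-(k+l)M_{k-l}.
\]
Hence $M_k\mapsto\gamma_k$ is a character of $\Fk$. The subalgebra $\Fk$ is complementary to the span of the center and the $L^T_k$ with $k\geq0$. So the Verma module is free of rank one over the enveloping algebra of $\Fk$, and it carries a form $\lambda$ satisfying (\ref{lambda}). By (b) this suffices for $\mu>0$. For $\mu=0$, the submodule in (c) is generated over $\Fk$ by $L^T_{-1}v_0$. Since $\lambda(L^T_{-1}v_0)=-\gamma_1=0$, the form $\lambda$ descends to $L(c,0)$.

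Let $\eta_l\in L(c,\mu)_l$ be the vector representing the restriction of $\lambda$ to $L(c,\mu)_l$, and let $\eta_l=0$ for $l<0$. Then (\ref{lambda}) becomes
\begin{equation}\label{eta}
L^T_k\eta_l-L^T_{-k}\eta_{l-2k}+\gamma_k\eta_{l-k}=0.
\end{equation}
We define $g_j\in\CF^U_{2j}$ and $\xi\in V_\mu$ by
\begin{equation}\label{xi}
\sum_{j\geq0}g_jz^j=\exp\Big(\sum_{k>0}\frac{z^k}{k}\Omega_{-k}\Big)\vac,\qquad \xi=\sum_{j=0}^{m/2}g_j\otimes\eta_{m-2j}.
\end{equation}
The term with $j=m/2$ shows that $\xi\neq0$.

Each $g_j$ is killed by all $J_k(\so(U))$. With $g_j=0$ for $j<0$, we have
\[
\Fa_k(w)g_j=\Fa_{-k}(w)g_{j-k},\qquad k>0,\quad w\in U.
\]
Applying this twice, we find that all the operators $B_{ij}(\tau\otimes w)$ kill $\xi$, where for $i=j$ we use that $\tau$ is traceless. We also find
\[
\Omega_ig_j=\frac{ri}{2}\,g_{j-i}+\Omega_{-i}\,g_{j-2i},\qquad i>0.
\]
Therefore, writing $l=m-2j$,
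\[
k\,D_k(w)\xi=\Fa_{-k}(w)\sum_{j\geq0}g_j\otimes\big(L^T_k\eta_l-L^T_{-k}\eta_{l-2k}+\gamma_k\eta_{l-k}\big),
\]
which vanishes by (\ref{eta}). By Lemma \ref{lem_pieces} and Proposition \ref{prop_div}, the vector $\xi$ is killed by $h$ and by $e_a$ for all $a\in N\oplus\BC\delta$. Hence it is killed by the $f_a$ as well.
\end{proof}

\begin{rmk}
In case (ii) of Theorem \ref{thm_tot}, we have $\xi=g_{n/2}$, which is a rational class. For example, let $S\subset\BP^3$ be a quadric and let $n=2$. Then $S^{[2]}$ is the blow-up of the Grassmannian of lines in $\BP^3$ along two conics, and $\xi$ spans the pullback of the primitive middle cohomology of the Grassmannian.
\end{rmk}

\subsection{Step 5: orthogonal Lie algebras}

\begin{lemma}\label{lem_so}
Let $V$ be a finite dimensional vector space with a nondegenerate symmetric form, and let $E\subset V$ be a nondegenerate subspace of dimension at least $4$. Let $\Fl\subset\so(V)$ be a subalgebra containing $\wedge^2E$, and let $V'$ be the $\Fl$-submodule generated by $E$. Then $\wedge^2V'\subset\Fl$.
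\end{lemma}

\begin{proof}
As $\so(E)$-modules, the summands of
\[
\so(V)=\wedge^2E\oplus(E\wedge E^\perp)\oplus\wedge^2E^\perp
\]
have pairwise no common constituent, and $E$ is irreducible. Hence
\[
\Fl=\wedge^2E\oplus(E\wedge W)\oplus\Fl_0
\]
for some subspaces $W\subset E^\perp$ and $\Fl_0\subset\wedge^2E^\perp$. Taking brackets with $E\wedge W$ shows that $\Fl_0$ preserves $W$. So $V'=E\oplus W$. For a unit vector $u\in E$ and $w,w'\in W$, we have $[u\wedge w,u\wedge w']=-w\wedge w'$. Thus $\Fl$ contains $\wedge^2W$ as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_tot} and \ref{thm_NS}]
Let $\mu<n$ and $m=n-\mu$. The only monomials of $V_\mu$ containing a variable of $\CF^U$ of mode $m$ are those of $U_\mu$. So $J_m(\so(U))$ acts on $V_\mu$ as $\wedge^2U_\mu$. By Proposition \ref{prop_modes} and Lemma \ref{lem_so}, the image of $\Fg$ in $\so(V_\mu)$ contains $\wedge^2V'_\mu$.

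If $m$ is odd, or if $c=0$ and $r\neq4$, then $V'_\mu=V_\mu$ by Proposition \ref{prop_cyclic}. Otherwise Proposition \ref{prop_inv} gives an invariant vector $\xi$. We have
\[
V'_\mu\subset\Fg V_\mu\subset\xi^\perp,
\]
and both inclusions are equalities by Proposition \ref{prop_cyclic}. Since $\Fg$ is semisimple, a nonzero invariant vector does not lie in $\Fg V_\mu$. Hence $(\xi,\xi)\neq0$ and $V_\mu=V'_\mu\oplus\BC\xi$. In either case the image of $\Fg$ is exactly $\so(V'_\mu)$.

For $N=H^2(S,\BC)$ we have $c=0$, $r=b_2(S)+2$, and $V_0=\CF_n$. This proves Theorem \ref{thm_tot} over $\BC$. The statement over $\BQ$ follows by comparing dimensions.

In Theorem \ref{thm_NS} we have $c\geq2$, and $\dim V'_\mu=\dim V_\mu-\epsilon_{n-\mu}\geq5$. So each $\so(V'_\mu)$ is a simple quotient of $\Fg$. The kernels of these quotients are distinct: for $\mu<\mu'$, the subalgebra $J_{n-\mu}(\so(U))$ acts nontrivially on $V_\mu$ and trivially on $V_{\mu'}$. As $\Fg$ is semisimple, the embedding (\ref{embed}) has image $\prod_{\mu<n}\so(V'_\mu)$. The theorem now follows from (\ref{decomp}) and (\ref{dims}).
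\end{proof}

\section{Lefschetz duals}

\subsection{Overview}
In this section we prove Theorem \ref{thm_dual}, using only Section 1. We fix $n\geq3$. A product of Nakajima operators which sends a vector of $\CF_n$ of length $1$ to a nonzero vector of $\CF_n$ of length $n$ must contain a factor $\Fa_n$ and $n$ factors $\Fa_{-1}$. So it suffices to show that, for general $a$, the component of $f_a$ which raises the length by $n-1$ is nonzero. This component is a regular function of $a$, and we need only find one Lefschetz class in $\NS(S^{[n]})_\BC$ where it does not vanish.

We expand $f_a$ in the direction of $\delta$. The leading terms of the expansion satisfy a recursion, which we solve after restricting the polynomials in $\CF$ to a cone of isotropic vectors.

\subsection{A recursion}
We choose $\beta\in\NS(S)_\BC$ with $\int_S\beta^2=1$, such that $\kappa=\int_SK\beta$ is nonzero if $K\neq0$. Let
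\[
e=\beta\wedge\pt,\qquad f=2\,\beta\wedge1.
\]
They generate a copy of $\Fsl_2$. It acts on $E=\langle1,\beta,\pt\rangle\subset H$ by
\[
e(1)=\beta,\quad e(\beta)=\pt,\qquad f(\pt)=2\beta,\quad f(\beta)=2\cdot1,
\]
and it acts on $\CF$ through $J$. In this section weights refer to this $\Fsl_2$. Recall that in a locally finite $\Fsl_2$-module, $e$ is injective on vectors of weight $-2$.

Let $a=\beta+t\delta$. We write $Q_K=Q(K\wedge\pt)$ and $\tilde f=J(f)+2tC(1)$. Proposition \ref{prop_div}, formula (\ref{equiv}), and Lemma \ref{lem_anomaly} give
\[
[e_a,\tilde f]=\big(1+(2-2n)t^2\big)h+t[Q_K,\tilde f]+\theta t^2\sum_k(k^2-1)J_k([e,f]).
\]
The operator $f_a$ is regular at $t=0$, with value $J(f)$. So we may write
\[
\big(1+(2-2n)t^2\big)f_a-\tilde f=\sum_{m\geq1}t^mG_m,
\]
where the $G_m\in\End\CF_n$ have weight $-2$ and satisfy
\begin{equation}\label{recursion}
\begin{aligned}
{[J(e),G_1]}&=-[Q_K,J(f)],\\
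[J(e),G_2]&=-[e_\delta,G_1]-2[Q_K,C(1)]-\theta\sum_k(k^2-1)J_k([e,f]),\\
[J(e),G_m]&=-[e_\delta,G_{m-1}],\qquad m\geq3.
\end{aligned}
\end{equation}
Since $\tilde f$ changes the length by at most $1$, our task is to show that some $G_m$ has a nonzero component raising the length by $n-1$. Note that $J(e)$ preserves the length, so the equations (\ref{recursion}) can be solved one component at a time.

\subsection{Restriction to isotropic vectors}
Let $\CN\subset E$ be the cone of isotropic vectors. Its coordinate ring $\BC[\CN]$ is a domain, whose part of degree $d$ is the irreducible $\Fsl_2$-module of dimension $2d+1$. We denote a variable point of $\CN$ by $y$. For $w\in H$, let $\overline w\in\BC[\CN]$ be the function $(w,y)$.

We put $x_k(w)=\frac1k\Fa_{-k}(w)\vac$ and $\Lambda=\BC[\phi_1,\phi_2,\dots]$, and we consider the $\Fsl_2$-equivariant ring homomorphism
\[
\pi:\CF\to\BC[\CN]\otimes\Lambda,\qquad x_k(w)\mapsto\overline w\,\phi_k.
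\]
In these variables (\ref{Cplus}) reads
\begin{equation}\label{Cplus2}
C^+(v)x_k(w)=\sum_{\substack{i+j=k\\ i,j>0}}\Big(j\,x_i(v)x_j(w)-\frac{ij}{2k}(v,w)\sum_sx_i(u_s)x_j(u_s)\Big).
\end{equation}
Let $\phi=\sum_{k>0}\phi_kz^k$, and let a prime denote the derivative $z\,\partial/\partial z$. Let $A$ be the derivation of $\Lambda$ defined coefficientwise by $A\phi=\phi\phi'$. Since $(y,y)=0$, formula (\ref{Cplus2}) gives
\begin{equation}\label{descend}
\pi\circ C^+(v)=\overline v\,A\circ\pi.
\end{equation}
The derivation $\nabla g=Ag-\phi g'$ of $\Lambda[[z]]$ satisfies
\begin{equation}\label{nabla}
\nabla\phi=0,\qquad\nabla\phi'=(\phi')^2,\qquad\nabla\phi''=3\phi'\phi''.
\end{equation}

Let $\CE_d$ be the space of polynomial maps $\psi:\CN\to E$, homogeneous of degree $d$, with $(\psi(y),y)=0$. Let $\CE_d^\parallel\subset\CE_d$ be the subspace where $\psi(y)\wedge y=0$. Both are $\Fsl_2$-submodules of $E\otimes\BC[\CN]_d$. For $d\geq2$, this module has only even weights and has no trivial constituent. Hence $e$ is a bijection from weight $-2$ to weight $0$ on each of
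\[
\CE_d,\qquad\CE_d^\parallel,\qquad\CE_d/\CE_d^\parallel\qquad(d\geq2).
\]
For $\eta\in\CE_d\otimes z\Lambda[[z]]$, let $\partial_\eta:\CF\to\BC[\CN]\otimes\Lambda$ be the derivation along $\pi$ defined by
\[
\sum_{k>0}\partial_\eta(x_k(w))z^k=(w,\eta).
\]
The assignment $\eta\mapsto\partial_\eta$ is $\Fsl_2$-equivariant.

\begin{lemma}\label{lem_step}
Let $Y_1,Y_2\in\End\CF_n$ have weight $-2$ and satisfy
\[
[J(e),Y_2]=-[C^+(\pt),Y_1].
\]
Assume that $\pi Y_1=\partial_{\eta_1}$ on $\CF_n$, where $\eta_1\in\CE_d\otimes z\Lambda[[z]]$ has weight $-2$ and $d\geq1$. Then $\pi Y_2=\partial_{\eta_2}$ on $\CF_n$, where $\eta_2\in\CE_{d+1}\otimes z\Lambda[[z]]$ is the unique element of weight $-2$ with
\[
e\cdot\eta_2=-\overline\pt\,\nabla\eta_1+(\pt,\eta_1)\,\phi'\,y.
\]
\end{lemma}

\begin{proof}
By (\ref{descend}), the map $\pi[C^+(\pt),Y_1]$ is the restriction to $\CF_n$ of
\[
\overline\pt\,A\circ\partial_{\eta_1}-\partial_{\eta_1}\circ C^+(\pt),
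\]
and this is again a derivation along $\pi$. We evaluate it on $\sum_kx_k(w)z^k$ using (\ref{Cplus2}). The last term of (\ref{Cplus2}) does not contribute, because $(\eta_1,y)=0$. The result is
\[
\overline\pt\,(w,A\eta_1)-\overline\pt\,\phi\,(w,\eta_1')-(\pt,\eta_1)\,\overline w\,\phi'.
\]
Hence $\pi Y_2-\partial_{\eta_2}$, as a linear map on $\CF_n$, is killed by $e$. It has weight $-2$, so it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm_dual}}
We distinguish the two cases allowed by (\ref{notK3}).

\medskip
\noindent{\bf 1. The case $K\neq0$.}
By (\ref{recursion}) and induction, the operator $G_m$ raises the length by at most $m-1$. Let $Y_m$ be its component raising the length by exactly $m-1$. Then
\begin{equation}\label{rec1}
\begin{aligned}
{[J(e),Y_1]}&=-[Q_K,J(f)],\\
[J(e),Y_2]&=-[C^+(\pt),Y_1]-2[Q_K,C^+(1)],\\
[J(e),Y_m]&=-[C^+(\pt),Y_{m-1}],\qquad m\geq3.
\end{aligned}
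\end{equation}
We show that $Y_n\neq0$. The isometry of $H$ which is $1$ on $E$ and $-1$ on $E^\perp$ induces an involution $\iota$ of $\CF$. The operators $\frac12(Y_m+\iota Y_m\iota)$ satisfy (\ref{rec1}) with $Q_K$ replaced by $\kappa\,Q(e)$. It is enough to treat these averages, so we assume $Q_K=\kappa\,Q(e)$ in (\ref{rec1}). Then $Y_1=-\kappa\,Q(f)$, and
\[
[J(e),Y_2]=-\kappa\,Y,\qquad Y=[Q(f),C^+(\pt)]+2[Q(e),C^+(1)].
\]

For $X\in\Fsl_2$ we have $(y,y)=(Xy,y)=0$, so (\ref{Cplus2}) gives
\[
\pi[Q(X),C^+(v)]x_k(w)=\frac12\sum_{i+j=k}j\big((i-1)\,\overline{Xv}\;\overline w-i\,\overline v\;\overline{Xw}\big)\phi_i\phi_j.
\]
We have $f(\pt)+2e(1)=4\beta$. The equation $2\,\overline1\,\overline\pt=\overline\beta^{\,2}$ of $\CN$ shows that
\[
\overline\pt\;\overline{fw}+2\,\overline1\;\overline{ew}=2\,\overline\beta\,\overline w,\qquad w\in H.
\]
Hence $\pi Yx_k(w)=\overline\beta\,\overline w\sum_{i+j=k}(i-2)j\,\phi_i\phi_j$. As $Y$ is a derivation, it follows that $\pi Y_2=\partial_{\eta_2}$ with
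\[
\eta_2=\psi_2\otimes\big((\phi')^2-2\phi\phi'\big).
\]
Here $\psi_2\in\CE_2^\parallel$ is the element of weight $-2$ with $e\cdot\psi_2=-\kappa\,\overline\beta\,y\neq0$.

For $\psi\in\CE_d^\parallel$ we have $(\pt,\psi)\,y=\overline\pt\,\psi$. So Lemma \ref{lem_step} sends $\psi\otimes g$ to $\tilde\psi\otimes(\nabla g-\phi'g)$, where $\tilde\psi\in\CE_{d+1}^\parallel$ is determined by $e\cdot\tilde\psi=-\overline\pt\,\psi$. It is nonzero if $\psi$ is. By (\ref{nabla}), the operator $\nabla-\phi'$ kills $\phi\phi'$ and sends $(\phi')^m$ to $(m-1)(\phi')^{m+1}$. We conclude that $\pi Y_n=\partial_{\eta_n}$ with
\[
\eta_n=(n-2)!\;\psi_n\otimes(\phi')^n,\qquad\psi_n\neq0.
\]
The coefficient of $z^n$ in $(\phi')^n$ is $\phi_1^n$. Therefore $Y_nx_n(w)\neq0$ for some $w$.

\medskip
\noindent{\bf 2. The case $K=0$ and $\theta\neq0$.}
Now (\ref{recursion}) gives
\[
G_1=0,\qquad G_2=-\theta\sum_k(k^2-1)J_k(f),
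\]
and $G_m$ raises the length by at most $m-2$. Let $Y_m$ be its component raising the length by exactly $m-2$. Then $[J(e),Y_m]=-[C^+(\pt),Y_{m-1}]$ for $m\geq3$, and $\pi Y_2=\partial_{\eta_2}$ with
\[
\eta_2=\theta\,fy\otimes(\phi''-\phi).
\]
The map $y\mapsto fy$ lies in $\CE_1$ but not in $\CE_1^\parallel$.

We apply Lemma \ref{lem_step} modulo the subspaces $\CE_d^\parallel$, where the term $(\pt,\eta_1)\phi'y$ disappears. If $\psi\notin\CE_d^\parallel$, then $\overline\pt\,\psi\notin\CE_{d+1}^\parallel$. By (\ref{nabla}), the derivation $\nabla$ kills $\phi$ and sends $(\phi')^l\phi''$ to $(l+3)(\phi')^{l+1}\phi''$. Hence $\pi Y_{n+1}=\partial_{\eta_{n+1}}$ with
\[
\eta_{n+1}\equiv\psi\otimes(\phi')^{n-1}\phi''\pmod{\CE_n^\parallel\otimes z\Lambda[[z]]}
\]
for some $\psi\in\CE_n\smallsetminus\CE_n^\parallel$. The coefficient of $z^n$ in $\eta_{n+1}$ is again nonzero. So $Y_{n+1}$, which raises the length by $n-1$, does not vanish. This finishes the proof. \qed

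\end{document}
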